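\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\plog}{\mathrm{polylog}(W)}

\title{Approximating three-dimensional strip packing within a factor of $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In three-dimensional strip packing, a set of boxes has to be placed above a base of size $W\times W$ so that the resulting pile is as low as possible. The problem models the loading of pallets and the scheduling of parallel jobs on a mesh of processors.

In two dimensions, a line of work that includes the hardness result of Adamaszek, Kociumaka, Pilipczuk and Pilipczuk has determined the best approximation ratio for polynomially bounded data. In three dimensions the gap is wide. The best published asymptotic ratio is $3/2+\eps$, due to Jansen and Pr\"adel, and it comes from rounding the boxes to a few types. Bansal and Khan showed that rounding to a constant number of types must lose a factor of $4/3$.

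In this paper we reach the factor $4/3$, using polylogarithmically many types. For every $\eps>0$ we give a polynomial-time algorithm that finds a packing of height at most $(4/3+\eps)\OPT+(\log W)^{O_\eps(1)}h_{\max}$, where $h_{\max}$ is the largest height of a box. For polynomially bounded data, the additive term is $h_{\max}$ times a polylogarithm of the number of boxes.
\end{abstract}

\section{Introduction}

An instance of three-dimensional strip packing consists of an integer $W\ge 3$ and $n$ boxes. Box $i$ has a width $w_i\in\{1,\ldots,W\}$, a length $\ell_i\in\{1,\ldots,W\}$ and a height $h_i>0$. We call the $w_i\times \ell_i$ rectangle its \emph{footprint}. A packing places translates of all boxes in $[0,W]^2\times[0,\infty)$ with pairwise disjoint interiors, and its height is the largest coordinate reached in the third direction. We write $\OPT$ for the minimum height of a packing and $h_{\max}$ for $\max_i h_i$. A base that is not a square can be turned into one by scaling the axes.

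\paragraph{Motivation.}
Suppose that the processors of a computer form a two-dimensional mesh, and that every job needs a rectangular submesh for an uninterrupted period of time. Then a schedule is a packing of boxes, and the makespan is its height. The same model describes reconfigurable chips, as well as the stacking of goods on a pallet. It also contains two basic planar problems. Boxes of full length give ordinary strip packing, and boxes of equal height give two-dimensional bin packing.

\paragraph{Related work.}
Adamaszek et al.~\cite{AKPP17} proved that planar strip packing is APX-hard even for polynomially bounded data. They traced the hardness to the fact that every item must be packed while the strip cannot be widened. Henning et al.~\cite{HJRS20} raised their bound from $12/11$ to $5/4$, and Jansen and Rau~\cite{JR19} matched it up to $\eps$. This obstacle vanishes when all items are low compared with the optimum, since then there is an approximation scheme~\cite{KR00}.

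In three dimensions there are two directions that cannot be widened, and the hardness persists for low items. Indeed, two-dimensional bin packing has no asymptotic approximation scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{BCKS06,CC09}. The central question is therefore which ratio can be achieved when $\OPT$ is much larger than $h_{\max}$. Li and Cheng~\cite{LC90} obtained $3.25$. Later improvements include $2.67$ by Miyazawa and Wakabayashi~\cite{MW97}, $2+\eps$ by Jansen and Solis-Oba~\cite{JS06}, and $1.692$ by Bansal et al.~\cite{BHISZ13}. The best published ratio is $3/2+\eps$, by Jansen and Pr\"adel~\cite{JP14}. For the absolute ratio, see Kar, Khan and Rau~\cite{KKR25}.

The algorithm of~\cite{JP14} builds on the same authors' work on two-dimensional bin packing~\cite{JP16}, where rectangles are rounded up to a constant number of types at the cost of a factor $3/2$. Bansal and Khan~\cite{BK14} proved that no such rounding loses less than $4/3$. They also improved the ratio for bin packing to $1+\ln(3/2)+\eps$ by sampling whole bins from a linear program. That step does not carry over directly to strip packing, because the boxes in one cross-section may have very different heights.

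\paragraph{Our results.}
We show that the factor $4/3$ can be attained if the number of types may grow slowly with $W$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $C$ and a deterministic polynomial-time algorithm that, given an instance of three-dimensional strip packing, finds a packing of height at most
$$(4/3+\eps)\,\OPT+C(\log W)^{C}\,h_{\max}.$$
\end{theorem}

The additive term is the price of the better factor. We do not know how to make it independent of $W$, so Theorem~\ref{thm:main} does not improve the asymptotic ratio in the strict sense, which asks for a bound that is uniform in $W$. It does give the ratio $4/3+2\eps$ as soon as $\OPT/h_{\max}$ exceeds a fixed power of $\log W$. For polynomially bounded data, the setting of~\cite{AKPP17}, this is a fixed power of $\log n$.

The proof views a packing as a large collection of horizontal cross-sections. Among many cross-sections we find a sequence in which all coordinates converge rapidly. We then build new cross-sections, taking each rectangle from a different member of the sequence. A rectangle whose side protrudes from its limit position has to come from a later member than the neighbours that make room for it. These requirements form a planar directed graph, which may have cycles. However, a cycle must travel in all four compass directions. This gives four disjoint sets of rectangles such that omitting any one of them resolves all conflicts. Four new cross-sections thus do the work of three old ones, and they leave enough room for rounding.

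Several ingredients are borrowed. The treatment of thin boxes follows Kenyon and R\'emila~\cite{KR00}, and the passage from rounded cross-sections to boxes is in the spirit of~\cite{JP14}. Claim~\ref{cl:template} is a variant of the structural lemma of Bansal et al.~\cite{BCJPS09}. The graph in Claim~\ref{cl:acyclic} is the classical quadrangulation of a floorplan, cf.~\cite{FMP95}. Rapidly converging subsequences are a familiar tool in geometric Ramsey theory, cf.~\cite{BM14}. We prove these statements in the form in which we need them.

\section{An approximation algorithm for three-dimensional strip packing}

We now prove Theorem~\ref{thm:main}, with $O(\eps)$ in place of $\eps$. We scale the instance so that the base is the unit square and $h_{\max}=1$. Then the total volume of the boxes is at most $\OPT$. We assume that $\eps$ is small and $1/\eps$ is an integer. The notation $O(\cdot)$ hides absolute constants, a \emph{constant} may depend on $\eps$, and $\plog$ stands for a quantity bounded by $C(\log W)^C$ for a constant $C$. The words \emph{left}, \emph{right}, \emph{top} and \emph{bottom} refer to the plane of the base, where widths are horizontal and lengths are vertical.

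We use two standard facts about the shelf algorithm Next Fit Decreasing Height (NFDH)~\cite{CGJT80}. It packs rectangles with sides at most $1$ and total area $A$ into a $1\times(2A+1)$ rectangle. It also packs rectangles with sides at most $\mu$ and total area at most $(a-\mu)(b-\mu)$ into an $a\times b$ rectangle, for $a,b\ge\mu$.

At several points we declare some boxes to be \emph{leftovers}. They are packed at the very end, above all other boxes.

\begin{claim}\label{cl:leftover}
Boxes of total volume $v$ can be packed into height $O(v+1)$ in polynomial time.
\end{claim}
\begin{proof}
Sort the boxes by nonincreasing height and cut the list into batches whose footprints have total area in $[1,2)$; the last batch may be smaller. By NFDH, the footprints of a batch fit on shelves of total size at most $5$, and these shelves fit into $11$ unit squares. The largest height in a batch is at most the volume of the preceding batch. Hence height $11(v+1)$ suffices.
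\cqed\end{proof}

\paragraph{Classes of boxes.}
Claim~\ref{cl:template} below provides a number $R(\delta)\ge 1$ that depends only on $\eps$ and $\delta$. Let $\delta_0=\eps$ and $\delta_{k+1}=\min(\delta_k/2,\eps/R(\delta_k))$. A footprint has two sides, so for some $k<2/\eps$ the boxes with a width or a length in $(\delta_{k+1},\delta_k]$ have total volume at most $\eps\OPT$. They become leftovers. Put $\delta=\delta_k$, $\mu=\delta_{k+1}$ and $R=R(\delta)$; note that $\mu R\le\eps$. Each remaining box is
\begin{itemize}
\item \emph{big}, if $w_i,\ell_i>\delta$;
\item \emph{wide}, if $w_i>\delta$ and $\ell_i\le\mu$;
\item \emph{long}, if $w_i\le\mu$ and $\ell_i>\delta$; or
\item \emph{small}, if $w_i,\ell_i\le\mu$.
\end{itemize}

We apply linear grouping to the wide boxes. Sort them by nonincreasing width and represent them by consecutive intervals of size $\ell_ih_i$, which together fill an interval $[0,A]$. We have $A\le\OPT/\delta$. Cut $[0,A]$ into $K=\lceil 1/(\eps\delta)\rceil$ equal parts. For $1\le c<K$, the boxes lying entirely in part $c+1$ form \emph{class} $c$. We round their widths up to $w^{(c)}$, the width of a box at the point $cA/K$, and define the \emph{demand} of the class as $V_c=w^{(c)}A/K$. The other wide boxes have total volume at most $\eps\OPT+K$ and become leftovers. The long boxes are divided into classes symmetrically. The small boxes form one more class, whose demand is their volume. In every class, the volume of the rounded boxes is at most the demand.

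The boxes meeting part $c$ have width at least $w^{(c)}$. Hence, in an optimal packing, the space taken by part $c$ can hold volume $V_c$ of class $c$, provided that we may slice this class freely without changing its width. After this replacement, a horizontal cross-section of the optimal packing consists of footprints of big boxes, \emph{wide slices} and \emph{long slices} of the various classes, and free area. We assign the free area to the small class. Integrating over all cross-sections, each big box is present for time $h_i$ and each class receives at least its demand.

\paragraph{From a packing to templates.}
A \emph{template} is a partition of the unit square into at most $R$ rectangles, called \emph{rooms}. Each room is labelled with a big box or with a class. A room labelled with a big box has the size of its footprint. A room of a wide class has the width of that class, and a room of a long class has the length of that class. We also require that every coordinate is an integer multiple of $\vartheta$ plus a sum of at most $1/\delta$ side lengths of footprints. Here $1/\vartheta$ is an integer that depends only on $\eps$ and $\delta$. Thus there are polynomially many templates, and all their coordinates are multiples of $1/U$, where $U=W/\vartheta$.

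\begin{claim}\label{cl:template}
For suitable $R$ and $\vartheta$, depending only on $\eps$ and $\delta$, every cross-section can be replaced by a template with the same big boxes, so that the classes lose area $O(\eps^2)$ in total.
\end{claim}
\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $\eps$ and $\delta$. Call the big footprints and the wide slices \emph{broad}. Their widths exceed $\delta$ and take at most $K+\delta^{-2}$ values. Let $S$ be the set of sums of at most $1/\delta$ such widths, and let $\gamma=\eps^2/|S|$. From the long slices remove everything lying in a strip $\sigma<x<\sigma+\gamma$ with $\sigma\in S$. This loses area at most $\eps^2$.

A piece \emph{precedes} another one if it lies to the left of it and their vertical ranges overlap. A \emph{chain} is a sequence of pieces in which each precedes the next. If a chain contains a long slice, then its broad pieces have total width at most $1-\gamma$. Otherwise that slice would lie in one of the removed strips. Now shrink the width of every long slice by the factor $1-\eps^2$. After that, every chain with a long slice has total width at most $1-\eps^2\gamma$.

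Choose $\theta\le\eps^2\gamma\delta$ with $1/\theta$ a bounded integer. Process the pieces from left to right, and push each as far left as the pieces preceding it allow. In doing so, when a long slice precedes a broad piece, treat the right end of the slice as rounded up to a multiple of $\theta$. A chain suffers at most $1/\delta$ such roundings, and only if it contains a long slice. So all pieces stay in the square. Both ends of every broad piece now lie in $\theta\mathbb{Z}+S$, that is, on a bounded number of vertical grid lines.

Do the same in the other direction, which keeps all $x$-coordinates. Now the big footprints and the long slices also end on a bounded number of horizontal grid lines. Consider a band between two consecutive horizontal grid lines. Every big footprint or long slice that enters the band crosses it completely. A horizontal line in the band meets the wide slices in one of a bounded number of patterns. Rearrange these lines so that equal patterns are consecutive. The wide slices then form a bounded number of full rectangles. Round the borders between patterns down to multiples of $\vartheta$, or to the bottom of the band. If $\theta/\vartheta$ is a sufficiently large bounded integer, this loses area $O(\eps^2)$. Treat the long slices in the vertical bands likewise. Finally, cut the free area into rectangles along the coordinates already in use, and label them with the small class.
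\cqed\end{proof}

For a template $T$, let $n_i(T)$ be the number of its rooms labelled with big box $i$, and let $a_c(T)$ be the area of its rooms of class $c$. We compute an optimal solution of the following linear program, in nonnegative variables $x_T$ and $u_c$:
\begin{align*}
\text{minimize}\quad &\sum_T x_T+\frac1\eps\sum_c u_c\\
\text{subject to}\quad &\sum_T n_i(T)\,x_T\ge h_i &&\text{for every big box } i,\\
&\sum_T a_c(T)\,x_T+u_c\ge V_c &&\text{for every class } c.
\end{align*}
By Claim~\ref{cl:template}, its value is at most $(1+O(\eps))\OPT$. In particular, $\sum_c u_c=O(\eps)\OPT$. Let $1/\nu$ be the number of templates in the support, or $1$ if the support is empty. Take $\lfloor x_T/\nu\rfloor$ copies of each template $T$, and give every copy height $\nu$. We obtain a multiset $\mathcal{T}$ of polynomial size, with total height at most $(1+O(\eps))\OPT$. Its rooms can hold all big boxes and all demands fractionally, except for volume $O(\eps)\OPT+1$.

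It remains to replace the many thin templates in $\mathcal{T}$ by a few thick layers.

\paragraph{Segments.}
The sides of the rooms of a template form maximal straight \emph{segments}. Where two of them cross, we cut the horizontal one in two. The four sides of the square are called \emph{walls}. Both ends of any other segment lie in the interior of a perpendicular segment. Each side of a room lies on one segment.

The \emph{shape} of a template records which segments bound each room on each side. It also records the labels of the rooms, with the name of a big box replaced by the word ``big''. The number of shapes is a constant. A template of a given shape has one coordinate $X_s$ for each segment $s$: its $x$-coordinate if $s$ is vertical, and its $y$-coordinate otherwise.

\begin{claim}\label{cl:move}
Assign new coordinates to the segments of a template, keeping the walls fixed. If every room gets a nonnegative width and a nonnegative length, then the new rooms lie in the unit square and have disjoint interiors.
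\end{claim}
\begin{proof}
Orient the boundary of every new room counterclockwise, and add up these boundaries. Consider a segment that is not a wall. The rooms on one side of it run from the segment at its first end to the segment at its second end, and so do the rooms on its other side. Hence their contributions telescope and cancel. Only the boundary of the square remains. Comparing winding numbers, we see that the indicator functions of the rooms add up to that of the square almost everywhere.
\cqed\end{proof}

To \emph{orient} a segment means to choose one of the two directions across it. Given an orientation of all segments, define a directed graph $G$ whose nodes are the rooms and the segments. For a segment $s$, there is an arc to $s$ from every room that borders $s$ on the side we come from, and an arc from $s$ to every room that borders it on the other side.

\begin{claim}\label{cl:acyclic}
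If all horizontal segments are oriented downwards, then $G$ is acyclic, however the vertical segments are oriented.
\end{claim}
\begin{proof}
Draw the node of a room at its centre, and the node of a segment on that segment. Each arc runs from the centre of the room to the relevant side and then along it. This gives a plane drawing of $G$, in which the walls lie on the outer face. Every bounded face surrounds a place where a segment $s$ ends on a segment $s'$. It is a $4$-cycle formed by $s$, $s'$ and the two rooms separated by this end of $s$. The two rooms lie on the same side of $s'$, so their arcs both enter $s'$ or both leave it. Thus no bounded face is a directed cycle.

Every node other than a wall has an incoming and an outgoing arc. For a room, these come from its top side and go to its bottom side. Suppose that $G$ has a directed cycle, and take one that encloses as few faces as possible. It is not a face, so some arc lies inside it. Extend this arc forwards and backwards, until the walk repeats a node or reaches the cycle at both ends. In either case we obtain a directed cycle that encloses fewer faces, a contradiction.
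\cqed\end{proof}

By symmetry, Claim~\ref{cl:acyclic} also holds if all horizontal segments are oriented upwards, or if all vertical segments are oriented the same way.

\paragraph{Converging sequences.}
The next claim is the only source of the dependence on $W$.

\begin{claim}\label{cl:separate}
Given nonempty multisets $P,Q$ of integers from $[0,U]$, one can find in polynomial time $P'\subseteq P$ and $Q'\subseteq Q$, containing an $\Omega(1/\log U)$ fraction of $P$ and of $Q$ respectively, such that both have diameter at most $\mathrm{dist}(P',Q')/8$.
\end{claim}
\begin{proof}
Let $I$ be a shortest closed interval that contains at least $1/36$ of $P$ or at least $1/36$ of $Q$. By symmetry, assume the former, and put $P'=P\cap I$. Let $d$ be the length of $I$, and let $J$ consist of the points at distance at most $8d$ from $I$.

Suppose that $J$ contains at least half of $Q$. If $d>0$, then one of $18$ equal parts of $J$ is shorter than $I$ and contains $1/36$ of $Q$, which is impossible. So $d=0$, and we take $Q'=Q\cap J$.

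Otherwise, half of $Q$ is at distance more than $8d$ from $I$. Split these elements according to the side of $I$ on which they lie, and according to the range $[(9/8)^k,(9/8)^{k+1})$ that contains their distance from $I$. There are $O(\log U)$ parts, and we let $Q'$ be the largest one.
\cqed\end{proof}

Let $r=6R$ and $m=r/\eps$. Consider disjoint groups $B_1,\ldots,B_m$ of templates of one shape, a \emph{reference} template $T_*$ of that shape, and representatives $T_j\in B_j$. The \emph{displacement} of a segment $s$ at index $j$ is $D_j(s)=X_s(T_j)-X_s(T_*)$.

Fix a room and one of the two axes. Let $a_j$ and $b_j$ be the displacements of the two sides of the room that bound it along this axis. We count them as positive when they point out of the room, and name them so that $a_j\ge b_j$. The side with displacement $a_j$ is called \emph{leading}; ties are broken by a fixed rule. Along this axis, at index $j$, the room is
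\begin{itemize}
\item \emph{fixed}, if $a_j=b_j=0$;
\item \emph{growing}, if $a_j>0$ and $b_j\ge -2a_j$;
\item \emph{shrinking} otherwise, in which case $b_j<0$ and $b_j\le a_j<|b_j|/2$.
\end{itemize}
The groups form a \emph{converging sequence} if they have equal size and the following holds.
\begin{enumerate}[(I)]
\item\label{p:tight} We have $|X_s(T)-X_s(T_j)|\le |D_j(s)|/8$ for all $s$, $j$ and $T\in B_j$.
\item\label{p:decay} We have $|D_k(s)|\le |D_j(s)|/8$ for all $s$ and all $j<k$.
\item\label{p:same} The signs of the displacements, the leading sides, and the division of the rooms into fixed, growing and shrinking ones do not depend on $j$.
\end{enumerate}

\begin{claim}\label{cl:sequences}
One can find in polynomial time $\plog$ disjoint converging sequences in $\mathcal{T}$ that together contain all but $\eps|\mathcal{T}|+\plog$ templates.
\end{claim}
\begin{proof}
Let $Q_0$ be the multiset of unused templates of some shape. Let $p$ be the number of possibilities for the data in~\eqref{p:same}, which is a constant. For $j=1,\ldots,pm$, split $Q_{j-1}$ into two halves and apply Claim~\ref{cl:separate} to them once for each segment, with coordinates scaled by $U$. Call the resulting multisets $B_j$ and $Q_j$. Passing to subsets preserves the conclusion of Claim~\ref{cl:separate}, so it holds for $B_j$ and $Q_j$ in all coordinates at once.

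We applied Claim~\ref{cl:separate} a constant number of times. Hence there is $L=\plog$ such that, if $|Q_0|\ge L$, all these multisets have at least $|Q_0|/L$ elements. Choose $T_*\in Q_{pm}$ and any representatives. Then $|D_j(s)|$ is at least the distance between $B_j$ and $Q_j$ in coordinate $s$. This gives~\eqref{p:tight}. It also gives~\eqref{p:decay}, since $T_k$ and $T_*$ both belong to $Q_j$. Some $m$ indices share the data in~\eqref{p:same}. Keep their groups, and trim them to equal size without removing the representatives.

This uses at least a $1/L$ fraction of $Q_0$. We repeat it for each shape, until at most an $\eps$ fraction of its templates, or fewer than $L$ of them, remain. That takes $O(L\log(1/\eps))$ rounds per shape.
\cqed\end{proof}

\paragraph{Four layouts.}
Fix a converging sequence. We build a new partition of the square by choosing an index $\tau(s)$ for every segment $s$ and placing $s$ at $X_s(T_*)+D_{\tau(s)}(s)$. The walls have displacement zero, so they stay in place. Along a given axis, a room \emph{accommodates} $B_t$ if its new size is at least its size in every template of $B_t$. A side of a room is \emph{inward} if its displacement is nonzero and points into the room.

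\begin{claim}\label{cl:accommodate}
Along a given axis, a room accommodates $B_t$ in each of the following cases.
\begin{enumerate}[(i)]
\item It is fixed.
\item\label{c:grow} It is growing, its leading side $s$ has $\tau(s)<t$, and, if the opposite side $s'$ is inward, also $\tau(s)<\tau(s')$.
\item\label{c:shrink} It is shrinking, and $t<\tau(s)$ for each of its inward sides $s$.
\end{enumerate}
\end{claim}
\begin{proof}
We measure sizes relative to the size of the room in $T_*$. Let $j$ be the index chosen for the leading side, and $k$ the index chosen for the opposite side. The new size is $a_j+b_k$. By~\eqref{p:tight}, the size in a template of $B_t$ is at most
$$z=a_t+b_t+(|a_t|+|b_t|)/8.$$
For a fixed room, both quantities are zero.

For a growing room, $|b_t|\le 2a_t$, so~\eqref{p:decay} gives $z\le 3a_t\le 3a_j/8$. Either $b_k\ge0$, or $k>j$ and $b_k\ge-|b_j|/8\ge-a_j/4$. Thus $a_j+b_k\ge 3a_j/4\ge z$.

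For a shrinking room, $|a_t|\le|b_t|$ and $a_t+b_t\le-|b_t|/2$, so $z\le-|b_t|/4$. By~\eqref{p:decay}, each of $a_j$ and $b_k$ is at least $-|b_t|/8$. Thus $a_j+b_k\ge z$.
\cqed\end{proof}

A room that is growing along both axes is best filled late in the sequence, and one that is shrinking along both axes is best filled early. The difficulty lies in the rooms that are growing along one axis and shrinking along the other. We divide them into four disjoint sets
$$Z_{\mathrm{bottom}},\quad Z_{\mathrm{top}},\quad Z_{\mathrm{left}},\quad Z_{\mathrm{right}},$$
according to their leading side along the axis on which they are growing.

\begin{claim}\label{cl:layout}
Let $Z$ be any of these four sets. One can assign numbers $\rho(\cdot)\in\{1,\ldots,r\}$ to the segments and rooms so that the following holds for each $k\in\{0,\ldots,m-r\}$. If we put $\tau(s)=k+\rho(s)$, then the new rooms form a packing in the unit square, and every room $F\notin Z$ accommodates $B_{k+\rho(F)}$ along both axes.
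\end{claim}
\begin{proof}
By symmetry, let $Z=Z_{\mathrm{bottom}}$. Orient all horizontal segments downwards. Orient each vertical segment against its displacement, that is, away from the rooms for which it is inward. If the displacement is zero, orient it arbitrarily. By Claim~\ref{cl:acyclic}, the graph $G$ has a topological order. We change this order in two steps.
\begin{enumerate}
\item Move the horizontal segments that are displaced downwards to the end, sorted from bottom to top.
\item Then move to the very end every room that is growing vertically and whose leading side along this axis is its bottom. Leave a placeholder at its old position.
\end{enumerate}
The list has at most $2R+4R=r$ entries, and we let $\rho$ be the position in it. We check the conditions of Claim~\ref{cl:accommodate}.

Consider the horizontal axis. The arcs of $G$ go from a room to its inward sides, and they come to a growing room from its leading side. No vertical segment was moved. So the conditions hold for all rooms at their old positions. For a fixed or growing room, they remain true when the room moves later. A room that was moved and is shrinking horizontally belongs to $Z$. Such a room still accommodates, horizontally, the group given by its placeholder.

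Now consider the vertical axis. There are three cases besides the trivial one of a fixed room.
\begin{itemize}
\item The room is shrinking, so it was not moved. An inward bottom side is displaced upwards, so it was not moved either, and it follows the room because of an arc of $G$. An inward top side is displaced downwards, so it was moved behind the room. Thus~\eqref{c:shrink} holds.
\item The room is growing, and its top is leading. The top is displaced upwards, and so is the bottom if it is inward. None of these was moved, and $G$ contains the path from the top through the room to the bottom. Thus~\eqref{c:grow} holds.
\item The room is growing, and its bottom is leading. The bottom was moved in the first step and the room in the second. If the top is inward, then it too was moved in the first step, and it comes after the bottom. Thus~\eqref{c:grow} holds.
\end{itemize}
Every room, including those in $Z$, accommodates some group along each axis. Hence all new sizes are nonnegative, and Claim~\ref{cl:move} completes the proof.
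\cqed\end{proof}

\paragraph{From templates to a packing.}
Take a converging sequence from Claim~\ref{cl:sequences}, and let $q$ be the size of its groups. For each of the four sets $Z$ and each $k\in\{0,\ldots,m-r\}$, create a \emph{layer} of height $q\nu/3$ with the layout given by Claim~\ref{cl:layout}. The part of a layer above a room $F\notin Z$ is a \emph{slot}. It is reserved for the contents of the room $F$ in the templates of $B_{k+\rho(F)}$.

The layers of one sequence have total height at most $\frac43mq\nu$, which is $4/3$ of the total height of its templates. Therefore all layers together have height
$$H\le(4/3+O(\eps))\,\OPT,$$
and there are $\plog$ slots.

A room lies in at most one of the four sets. So for $r\le j\le m-r$, each room of the group $B_j$ gets at least three slots. They are large enough for this room in every template of $B_j$, and their total height is at least $q\nu$. The other groups make up at most a $2\eps$ fraction of the sequence. Together with Claim~\ref{cl:sequences}, this shows that the slots can hold all big boxes and all demands fractionally, except for volume $O(\eps)\OPT+\plog$. We now fill the slots with whole boxes.

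For the big boxes, we solve a transportation problem. The height of each box is divided among the big slots into which its footprint fits, plus an option of staying unassigned. No slot may receive more than its own height, and we minimize the unassigned volume. In a basic optimal solution, the number of boxes that are split between several options is at most the number of slots. The split boxes and the unassigned ones become leftovers. All other big boxes are stacked in their slots.

Next, consider a slot of a wide class, with length $b$ and height $z$. It is at least as wide as the boxes of the class. We take the remaining boxes of the class by nonincreasing height and place them in rows along the length of the slot, one row above another. Each completed row has length more than $b-\mu$, and its boxes are at least as high as the next row. So either the class is exhausted, or the packed boxes have $\sum\ell_ih_i\ge bz-\mu z-1$. The long classes are symmetric.

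Finally, consider a small slot of size $a\times b\times z$. If $ab\le3\mu$, we leave it empty. Otherwise, we take the small boxes by nonincreasing height, in batches whose footprints have total area between $ab-3\mu$ and $ab-2\mu$. By NFDH, each batch fits into $a\times b$, and we stack the batches. Again, either the class is exhausted, or the packed volume is at least $abz-3\mu z-1$.

A layer has at most $R$ slots. Hence these two procedures waste volume at most $3\mu RH+\plog\le 3\eps H+\plog$. The boxes that they do not place become leftovers. In total, the leftovers have volume $O(\eps)\OPT+\plog$. We stack the layers and put the leftovers on top, using Claim~\ref{cl:leftover}. The resulting packing has height
$$(4/3+O(\eps))\,\OPT+\plog,$$
and every step takes polynomial time for fixed $\eps$. This proves Theorem~\ref{thm:main}.

\end{document}
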